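# Exact thermodynamic bounds on the sphaleron bias in warm inflation with the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In warm inflation with the Standard Model (SM), the friction depends on the bias $A$, the free energy released per QCD sphaleron transition in units of the temperature. It has been simulated only for $A\le24$. The known lower bound on $A$ assumes a quasi-stationary plasma and contains the entropy produced by other reactions, which is not controlled at large chemical potentials. We remove both restrictions. The Gibbs variational principle gives a differential inequality for the bias that holds for any response, reaction network, size of the chemical potentials and expansion history. In a stationary state, it confines $A$ to an interval fixed by the plasma energy density, the dissipation ratio $Q$ and the decay constant $f$, and we show that this interval is optimal. A bias within the simulated range requires $T_\rho<6.2\,Q^{1/2}f$, where $T_\rho$ is the temperature inferred from the energy density. We also find the optimal bound in terms of the up-quark chemical potential. The previous estimate $|\mu_u|\gtrsim2.7\,T$ fails for general networks, where the threshold is $2.45\,T$. If the top Yukawa interaction is the only other quark reaction, the bound rises to $3.4\,T$, or to $2.9\,T$ without stationarity. Finally, large chemical potentials do not remove the need for a cutoff well above $f$ at strong dissipation.

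## 1 Introduction

Warm inflation [1] requires a friction that sustains a thermal bath without spoiling the inflaton potential. Sphaleron transitions provide such a friction for an axion-like inflaton [2,3]. The expansion dilutes the quark asymmetries that would otherwise shut it off [4], so the gluons of the SM can serve as the gauge sector [5].

The predictions of this scenario use a friction linear in the bias $A$. Simulations in SU(2) confirm linearity up to $A\simeq6$ and stop at $A=24$ [6], whereas the benchmark points of Ref. [5] have $A\sim10^2$–$10^3$. Ghoshal and Strumia [7] showed that the bias and the quark chemical potentials cannot both be small if only the anomaly changes particle numbers. Mojahed [8] extended this to networks of reactions. With $x=|\mu_u|/T$ for the right-handed up quark and $c_*\simeq93.7$, his result is

$$\frac{A}{1-\delta}\ge\frac{c_*/x+3x}{1+x^2/\pi^2}, \tag{1.1}$$

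where $\delta$ is the fraction of the entropy produced by reactions other than the strong sphalerons. If $\delta$ is small, $A\le24$ requires $x\gtrsim2.7$.

Eq. (1.1) has three limitations:

- It bounds $A$ only once $\delta$ is known. Ref. [8] estimates $\delta$ for one network at leading order in $x$, while the interesting regime has $x>2$.
- It assumes quasi-stationarity, which fails towards the end of inflation.
- It requires that no other process, including the hypercharge anomaly, changes the light-quark numbers.

The regime of large $x$ has since become more relevant. Mukaida, Tsuji and Watanabe [9] found that the Higgs condensate which forms there can be trapped in a local minimum, even for a negative quartic coupling.

We derive a bound that has none of these limitations, Eq. (3.4). Its stationary form states that, at a given energy density and density of transitions, additional reactions can only increase the bias. The anomaly-only relation of Ref. [7] thereby becomes a lower bound for every network. A complementary upper bound follows from the entropy balance of Ref. [8], and together they give the exact range of the bias. The variational principle that we use is standard [10]. What is new is its application to the bias, the time-dependent inequality, and the optimality of the resulting bounds.

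Sec. 2 sets up the model and Sec. 3 derives the bounds. Sec. 4 applies them to sphaleron heating, Sec. 5 treats derivative couplings, and Sec. 6 concludes. App. A constructs networks that saturate the bounds. All numbers follow from closed formulas, and App. B lists the values needed to check them.

## 2 Model

The inflaton couples to the topological charge density of QCD,

$$\mathcal L=\tfrac12(\partial\phi)^2-V(\phi)-\frac{\phi}{f}\,\frac{\alpha_s}{8\pi}G\tilde G+\mathcal L_{\rm SM}. \tag{2.1}$$

Let $q$ be the expectation value of $\alpha_sG\tilde G/8\pi$, which is the net rate of transitions per volume, and let $\omega=\dot\phi/f$. The energy density $\rho$ and pressure $p$ of the plasma obey

$$\dot\rho+3H(\rho+p)=\omega q . \tag{2.2}$$

### 2.1 Bias and density of transitions

A transition changes the number of particles of species $i$ by $c_i$. This is $+1$ for the six left-handed quark chiralities, $-1$ for the six right-handed ones, and zero otherwise. The bias is

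$$A=\frac{\omega-c\cdot\mu}{T},\qquad c\cdot\mu=\sum_ic_i\mu_i . \tag{2.3}$$

Other reactions $\alpha$ change the particle numbers by $n_i^\alpha$ at net rates $J_\alpha$ [11],

$$\dot n_i+3Hn_i=c_iq+\sum_\alpha n_i^\alpha J_\alpha . \tag{2.4}$$

We define the density $\nu$ of accumulated transitions, their comoving number $N$ and a dimensionless energy $w$ by

$$\dot\nu+3H\nu=q,\qquad N=a^3\nu,\qquad w=\frac{\rho}{\nu^{4/3}}=\frac{a^4\rho}{N^{4/3}} . \tag{2.5}$$

We call a quark chirality *protected* if no other reaction changes its number. Once its initial asymmetry has been diluted, it has $c_in_i=\nu$. Let $k$ be the number of protected chiralities. The networks covered by Eq. (1.1) have $k\ge3$, from the right-handed $u$, $d$ and $s$. If the top Yukawa interaction is the only other quark reaction, as in the stationary solution of Ref. [8], then $k=9$.

We make three assumptions:

1. The plasma is in kinetic equilibrium, so that $A$ is defined.
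2. The plasma is conformal, $p=\rho/3$.
3. The transitions run forward, so that $q>0$, $\nu>0$ and $A\ge0$.

We assume nothing about $V$, $H(t)$ or the dependence of $q$ on $A$. Numerical values are given at leading order in the couplings.

It is convenient to express $w$ through the temperature $T_\rho$ of a plasma with the same energy and no asymmetries:

$$\rho=\tfrac38c_*T_\rho^4,\qquad \Theta^2\equiv\frac{c_*T_\rho^6}{2\nu^2},\qquad w=\tfrac38(4c_*)^{1/3}\Theta^{4/3}. \tag{2.6}$$

Here $c_*=4\pi^2g_*/45=93.65$ for $g_*=106.75$. In a stationary state, $q=3H\nu$ and $\omega\nu=\rho+p$. The dissipation ratio is then $Q=q/(3Hf\dot\phi)=\nu^2/[f^2(\rho+p)]$, so that

$$\Theta=\frac{T_\rho}{Q^{1/2}f}\qquad\text{(stationary state).} \tag{2.7}$$

Thus $w$ and $\Theta$ are fixed by the cosmological background, without reference to chemical potentials.

### 2.2 Reference states

Let $y_i=c_i\mu_i/T$ for the twelve quark chiralities, and define

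$$h(y)=y+\frac{y^3}{\pi^2},\qquad u(y)=2y^2+\frac{y^4}{\pi^2}.$$

If only the quarks carry chemical potentials, the ideal gas has

$$p_0=\frac{T^4}{8}\Big[c_*+\sum_iu(y_i)\Big],\qquad c_in_i=\frac{T^3}{2}h(y_i),\qquad s=\frac{T^3}{2}\Big[c_*+\sum_iy_i^2\Big]. \tag{2.8}$$

Consider states in which $k$ chiralities have $c_in_i=\nu$, with a common value $y_i=z$, and all other asymmetries vanish. Their entropy per transition $s/\nu$ and their energy $w$ are

$$\sigma_k(z)=\frac{c_*+kz^2}{h(z)},\qquad w_k(z)=\frac{3}{2^{5/3}}\,\frac{c_*+k\,u(z)}{h(z)^{4/3}} . \tag{2.9}$$

The derivative of $\sigma_k$ satisfies

$$h^2\sigma_k'=-c_*-(3c_*/\pi^2-k)z^2-kz^4/\pi^2 .$$

It is negative because $3c_*/\pi^2>12$, so $\sigma_k$ decreases from $\infty$ to $0$. At fixed $\nu$ we have $d\rho=T\,ds$, so $w_k$ decreases as well. Eliminating $z$ therefore defines an increasing function $W_k(\sigma)$ for $\sigma\ge0$, with

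$$W_k(0)=\tfrac34k\,(2\pi^2)^{1/3}. \tag{2.10}$$

We write $W\equiv W_{12}$. By construction, $W(\sigma)\nu^{4/3}$ is the energy density of a plasma with entropy density $\sigma\nu$ in which the asymmetries $n_i=c_i\nu$ have not been redistributed.

## 3 General relations and bounds

The entropy balance relates the bias to the actual entropy of the plasma, and so inevitably involves the entropy produced by all other reactions. We avoid this by comparing the plasma with a reference state whose entropy is chosen to be $A$ per transition.

### 3.1 Energy and the bias

The Gibbs variational principle [10] states that the equilibrium pressure satisfies

$$p(T,\mu)\ge Ts'+\mu\cdot n'-\rho' \tag{3.1}$$

for any trial state with densities $s'$, $n'_i$ and $\rho'$. We take $T$ and $\mu$ from the actual plasma, and choose the trial state

$$s'=A\nu,\qquad n_i'=c_i\nu,\qquad\rho'=W(A)\,\nu^{4/3}.$$

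This state is admissible, since it carries no net gauge charge. By Eq. (2.3), $Ts'+\mu\cdot n'=\omega\nu$. The unknown temperature and chemical potentials therefore drop out, and

$$\omega\nu-p\le W(A)\,\nu^{4/3}. \tag{3.2}$$

The left-hand side also governs the evolution of $w$. With $p=\rho/3$, Eqs. (2.2) and (2.5) give $d(a^4\rho)=a\omega\,dN$. Since $Nw=a^4\rho\,N^{-1/3}$,

$$\frac{d(Nw)}{dN}=\frac{a\omega}{N^{1/3}}-\frac{a^4\rho}{3N^{4/3}}=\frac{\omega\nu-p}{\nu^{4/3}} . \tag{3.3}$$

Combining the last two equations gives our main result,

$$\boxed{\;W(A)\ \ge\ w+\frac{dw}{d\ln N}\;} \tag{3.4}$$

The derivation does not use the transport equations (2.4). It therefore holds for every network, whether or not any chirality is protected, and it contains no slow-roll approximation. Equality holds when the plasma coincides with the trial state. This happens, for any $a(t)$, if there are no other reactions, $A$ is constant, and initially $s=A\nu$ and $n_i=c_i\nu$.

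Integrating from any earlier time $t_1$ gives

$$w(t)\le\frac{N_1}{N}\,w(t_1)+\frac1N\int_{N_1}^{N}W(A)\,dN' . \tag{3.5}$$

In particular, if $A\le A_0$ between $t_1$ and $t$, then

$$w(t)-W(A_0)\le\frac{N_1}{N}\,\big[w(t_1)-W(A_0)\big]. \tag{3.6}$$

The region $w\le W(A_0)$ can thus never be left, and every history with growing $N$ approaches it. The factor $N_1/N=(a_1/a)^3\,\nu_1/\nu$ is $5\%$ after one $e$-fold at constant $\nu$.

**Condensates and hypermagnetic fields.** For a stable plasma, Eq. (3.2) is exact if $W$ is computed from the exact equation of state. To use the ideal-gas $W$, less than stability is needed.

Each mode contributes to $p_0$ a term of the form $Tg((\pm\mu_i-\epsilon)/T)$ with $g$ convex. Hence $p_0$ is jointly convex in $(T,\mu)$ and lies above its tangent planes. This is Eq. (3.1) for $p_0$, so Eq. (3.2) requires only $p\ge p_0$.

Chemical potentials of leptons and of uncondensed bosons increase the pressure. Hypermagnetic fields add a positive energy with traceless stress, so they preserve both $p\ge p_0$ and $p=\rho/3$. At leading order, a Higgs background $v_H$ adds

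$$\tfrac12(\mu_H^2-m_H^2)v_H^2-\tfrac14\lambda_Hv_H^4,$$

where $m_H$ is the thermal mass. At any extremum in $v_H$ this equals $\lambda_Hv_H^4/4$, which is non-negative for $\lambda_H\ge0$.

For a metastable condensate with $\lambda_H<0$, as in Ref. [9], Eq. (3.4) therefore holds with $|\lambda_H|v_H^4/(4\nu^{4/3})$ added to $W(A)$. For $|\lambda_H|\le0.01$, this term is less than $10^{-4}(v_H/T)^4$ times $w$. We omit it below.

### 3.2 Entropy and an upper bound

The first law, together with Eqs. (2.2) and (2.4), gives the entropy balance [8]

$$\dot s+3Hs=Aq+\sum_\alpha\mathcal A_\alpha J_\alpha\ \ge\ Aq,\qquad \mathcal A_\alpha=-\frac1T\sum_in_i^\alpha\mu_i . \tag{3.7}$$

The inequality is the second law.

Suppose that $k$ chiralities are protected. Let $T'$ and $\mu'$ belong to the reference state $w_k$ with the same $\rho$ and $\nu$ as the plasma, and let $s'$ be its entropy density. Apply Eq. (3.1) at $(T',\mu')$, now with the actual plasma as the trial state. Only the protected components of $\mu'$ are nonzero, so $\mu'\cdot n=\mu'\cdot n'$, and the inequality reduces to $s\le s'$. Integrating Eq. (3.7) then yields

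$$\frac1N\int_{N_1}^NA\,dN'\le\frac s\nu\le W_k^{-1}(w). \tag{3.8}$$

Eqs. (3.5) and (3.8) constrain the history of the bias from both sides in terms of the present value of $w$.

### 3.3 Stationary states

In a stationary state, $w$ is constant and Eq. (3.7) gives $A\le s/\nu$. Hence

$$W_{12}^{-1}(w)\le A\le W_k^{-1}(w), \tag{3.9}$$

where the lower bound is read as zero if $w<W_{12}(0)$. It is attained when there are no other reactions. The upper bound is approached when all unprotected asymmetries are erased rapidly. App. A shows that, for $k=3$ and $w>W_{12}(0)$, every intermediate value occurs. The interval therefore cannot be narrowed without information about the network.

Eqs. (2.6) and (2.9) give

$$\frac{\sigma_k}{\Theta}=\Big(\frac{c_*}{2}\Big)^{1/2}\frac{1+kz^2/c_*}{(1+ku/c_*)^{3/4}},$$

with $z^2\simeq2c_*/\Theta^2$ at large $\Theta$. Up to relative corrections of order $\Theta^{-4}$, Eq. (3.9) becomes

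$$6.84\,\Theta\Big(1-\frac{12}{\Theta^2}\Big)\le A\le6.84\,\Theta\Big(1-\frac{k}{\Theta^2}\Big). \tag{3.10}$$

The leading term agrees with Refs. [7,8]. The entire dependence on the network is contained in the correction $(12-k)/\Theta^2$.

### 3.4 Chemical potentials

We now express the bounds through the chemical potential $x=|\mu_u|/T$ of the protected quarks, for which $\nu=T^3h(x)/2$.

**Stationary states.** From $\omega\nu=4p\ge4p_0$ and Eq. (2.3),

$$A\,h(x)\ge c_*+\sum_{i=1}^{12}\big[u(y_i)-h(x)\,y_i\big]. \tag{3.11}$$

Each protected chirality contributes $x^2$ to the sum. Each remaining term is convex in $y_i$. Since $u'=4h$, it is smallest when the chirality retains one quarter of its asymmetry. We obtain

$$A\ge F_k(x)\equiv\frac{c_*+kx^2-(12-k)\big(2y^2+3y^4/\pi^2\big)}{h(x)},\qquad h(y)=\tfrac14h(x). \tag{3.12}$$

This replaces Eq. (1.1) by a bound that does not involve $\delta$. The function $F_k$ is decreasing, because

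$$F_k=\sigma_k(x)+(12-k)\min_y\big[u(y)/h(x)-y\big]$$

and $u\ge0$.

For $k=3$, App. A shows that Eq. (3.12) is attained. The saturating states have $A=23.9$ at $x=2.46$ with $\delta=0.21$, and $A=6.0$ at $x=3.77$ with $\delta=0.66$. Setting $\delta=0$ in Eq. (1.1) would instead require $x\ge2.75$ and $x\ge6.8$. The inequality (1.1) is correct, but $\delta$ is not small for general networks.

**Arbitrary histories.** From $\rho\ge3p_0$ we have $w\ge w_k(x)$ at all times. If $A\le A_0$ and the right-hand side of Eq. (3.6) has decayed, then

$$w_k(x)\le W(A_0). \tag{3.13}$$

This is a lower bound on $x$, because $w_k$ is decreasing. It is also optimal for $k=3$, as shown in App. A. Tab. 1 collects the thresholds.

| | any network | stationary, $k=3$ | stationary, $k=9$ | any history, $k=3$ | any history, $k=9$ |
|---|---|---|---|---|---|
| $A\le24$ | $\Theta<6.2$ | $x>2.4$ | $x>3.4$ | $x>1.9$ | $x>2.9$ |
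| $A\le6$ | $\Theta<5.3$ | $x>3.7$ | $x>6.7$ | $x>2.2$ | $x>4.1$ |

*Table 1. Necessary conditions for a bias within the simulated range ($A\le24$) and within the range of verified linearity ($A\le6$). Outside stationarity, the conditions hold once the initial term in Eq. (3.6) has decayed. All entries are rounded in the conservative direction.*

## 4 Implications for sphaleron heating

**The simulated range.** By Eq. (2.7) and Tab. 1, a stationary state with $A\le24$ must have

$$Q>0.026\,(T_\rho/f)^2 . \tag{4.1}$$

No choice of the other reactions or their rates evades this condition.

The benchmark points of Ref. [5], as tabulated in Ref. [8], have $\Theta\simeq15.5$–$400$ at horizon crossing. For the smallest value, Eq. (3.9) gives $101\lesssim A\lesssim105$ for every network with $k\ge3$. The value $97$ in Ref. [8] differs from this by terms of relative order $x^2/\pi^2$, which were neglected there.

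**Higgs condensation.** Suppose that the top Yukawa interaction is in equilibrium, and that no other reaction besides the strong sphalerons changes the numbers of the right-handed top, the third quark doublet or the Higgs. Denote the first two by the indices 1 and 2, and let $m=-\mu_H/T$. Without a condensate, $n_H=2\mu_HT^2/3$ at leading order. Eq. (2.4) and Yukawa equilibrium then give

$$h(y_1)=h(x)-\tfrac43m,\qquad h(y_2)=h(x)-\tfrac23m,\qquad y_1+y_2=m .$$

Since $h'\ge1$, we have $|y_2-y_1|\le2|m|/3$, so both $y_1$ and $y_2$ have the sign of $m$. Adding the first two equations shows that $m>0$ and

$$2h(x)\le2m+h(m).$$

The absence of a condensate requires $m\le m_H/T\simeq0.36$ [8]. Hence $h(x)\le0.543$, and $T_\rho\ge T$ gives $\Theta\ge(2c_*)^{1/2}/h(x)>25$. This corresponds to $w>W(167)$.

By Eq. (3.6), every history of this network that keeps $A\le165$ while $N$ continues to grow ends in a Higgs condensate. This extends the stationary threshold of Ref. [8] to arbitrary time dependence, for any response.

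**Scale separation.** Ref. [8] leaves open whether large chemical potentials can avoid a cutoff far above $f$. The zero-entropy end of the reference states answers this.

A protected chirality of density $\nu$ occupies momenta up to at least $p_F=(2\pi^2\nu)^{1/3}$, and has energy density at least $3\nu p_F/4$. This follows from the exclusion principle and does not require kinetic equilibrium. In a stationary state, $\omega=4\rho/(3\nu)\ge kp_F$ and $Qf^2=\nu/\omega$. Therefore

$$p_F\ge\pi\sqrt{2k}\;Q^{1/2}f,\qquad \Theta\ge5.19\,(k/12)^{3/4}. \tag{4.2}$$

The coefficient in the first inequality is $7.7$ for $k=3$ and $13.3$ for $k=9$. It is close to that in $|\mu_u|\simeq14\,Q^{1/2}f$, which holds at small $x$ [8]. Large chemical potentials can lower the temperature, but the cutoff must still exceed $p_F$. For $k=9$, the whole simulated range lies in the window $4.1<\Theta<6.2$.

Related uses of energy and charge conservation appear in Ref. [12] for Abelian axion inflation and in Ref. [13] for rotating scalar fields.

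## 5 Generalization to derivative couplings

For a coupling $(\partial_\mu\phi/f)\,j_M^\mu$, Eq. (2.2) holds with $q=\dot n_M+3Hn_M$ [8], so we can take $\nu=n_M$. Suppose that one reaction changes $M$, and let $c$ be its change of particle numbers per unit of $M$. The derivation of Eqs. (3.4)–(3.6) then goes through unchanged, with $W$ computed for the densities $n_i=c_i\nu$. If several reactions change $M$, Eq. (3.4) holds at each instant with $c$ and $A$ replaced by their rate-weighted means per unit of $M$.

Eq. (4.2) generalizes as well. Let $M$ be carried by massless fermions with charges $M_i$ and multiplicities $g_i$, and let $\kappa=\sum_ig_iM_i^4$. The exclusion principle and Hölder's inequality give

$$\rho\ge\frac34\sum_i\Big(\frac{6\pi^2}{g_i}\Big)^{1/3}|n_i|^{4/3}\ge\frac34\Big(\frac{6\pi^2}{\kappa}\Big)^{1/3}n_M^{4/3}. \tag{5.1}$$

In a stationary state, $\omega n_M=4\rho/3$, and so

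$$Q\le\frac{\kappa}{6\pi^2}\,\frac{\omega^2}{f^2},\qquad \rho\le\frac{\kappa\,\omega^4}{8\pi^2}. \tag{5.2}$$

As an application, consider a majoron with heavy right-handed neutrinos, for which $M=B-L$ and $\kappa=85/9$. Let it be the phase of a field with charge two, radius $r=f/2$ and potential $\lambda_\Phi(r^2-v^2)^2/4$. We take the inflaton potential to depend only on the phase. Including the centrifugal force [7], the radial equation is

$$4\omega^2=\lambda_\Phi(r^2-v^2)+m_T^2 .$$

The thermal term $m_T^2$ is of order $T^2$ times a coupling. It is negligible at weak coupling, because Eq. (5.2) implies $T^2\le0.015\cdot4\omega^2$. Hence $\omega^2\le\lambda_\Phi f^2/16$ and

$$Q\le\frac{\kappa\lambda_\Phi}{96\pi^2}\simeq0.01\,\lambda_\Phi . \tag{5.3}$$

Ref. [8] obtained a comparable limit for chemical potentials below $T$ and left larger ones open. Eq. (5.3) excludes strong dissipation in this model for chemical potentials of any size.

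## 6 Conclusions

The bias of sphaleron heating obeys $W(A)\ge w+dw/d\ln N$, for any response, network and expansion history. In a stationary state, this inequality and the second law determine the optimal range of the bias from $T_\rho/(Q^{1/2}f)$ and the number of protected quark chiralities. The bounds on the up-quark chemical potential no longer depend on an estimate of the entropy produced by other reactions. For the network of Ref. [8], they are stronger than the previous estimate for $A\le24$, even without stationarity.

**Outlook.** Three restrictions remain. First, the bias is defined only in kinetic equilibrium. Second, Eqs. (3.5) and (3.6) need forward transitions, so they apply while the inflaton drives them in one direction but not once it oscillates. Third, our numbers assume that a transition changes only the quark numbers. A slowly relaxing gluon helicity [14,15] would enter as a further component of $c$. It would leave the form of Eq. (3.4) intact but change $W$, and hence Tab. 1, by an amount that depends on its unknown equation of state. None of these results determines the response at large bias, which still requires a real-time computation.

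## A Networks that saturate the bounds

Take $k=3$ and add a single reaction. It removes two quarks from each of the three doublets and creates one right-handed $c$, $b$ and $t$. Doubling all these numbers makes the corresponding operator bosonic. The reaction conserves hypercharge, since $6\cdot\frac16=\frac23-\frac13+\frac23$, and it can be made a singlet under color and weak isospin. It violates baryon number and is not an SM process, but it belongs to the class of networks covered by Eq. (1.1).

In a stationary state with rate $J=(1-\theta)q$ and $0<\theta\le1$, the nine unprotected chiralities have $c_in_i=\theta\nu$. They share a value $y>0$ with $h(y)=\theta h(x)$. The affinity is $9y>0$, so the reaction obeys the second law.

Any such state solves Eqs. (2.2) and (2.4) with $q=3H\nu$ and $\omega=(\rho+p)/\nu$. It is realized by choosing the slope of the potential and the response accordingly, provided that its bias is positive. Since $p=p_0$, Eq. (3.11) is an equality. Three consequences follow.

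1. At fixed $w>W_{12}(0)$, the state exists for every $\theta$, and $A$ depends continuously on $\theta$. It equals $W_{12}^{-1}(w)$ at $\theta=1$ and tends to $W_3^{-1}(w)$ as $\theta\to0$. This fills the interval (3.9).
2. At fixed $x$, the choice $\theta=1/4$ gives $A=F_3(x)$. The entropy fraction follows from $1-\delta=Ah(x)/(c_*+3x^2+9y^2)$.
3. Start from $\theta=1$ and $A=A_0$, so that $w=W(A_0)$. Then switch the reaction on so rapidly that $N$ and $a^4\rho$ do not change while it equilibrates, adjusting $\omega$ to keep $A\le A_0$. The final state has $w_3(x)=W(A_0)$, which saturates Eq. (3.13).

## B Numerical thresholds

Solving $\sigma_{12}(z)=A_0$ in Eq. (2.9), and using Eq. (2.6), gives:

| $A_0$ | $z$ | $h(z)$ | $W(A_0)$ | $\Theta$ |
|---|---|---|---|---|
| 24 | 4.607 | 14.51 | 30.71 | 6.19 |
| 6 | 19.64 | 786.8 | 24.73 | 5.26 |

For the Higgs threshold, $z=0.56$ gives $\Theta=25.1$ and $\sigma_{12}=168.6$.

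Since $F_k$ is decreasing, the stationary entries of Tab. 1 and the examples of Sec. 3.4 follow from:

| $k$ | $x$ | $h(x)$ | $y$ | $F_k(x)$ |
|---|---|---|---|---|
| 3 | 2.40 | 3.801 | 0.881 | 25.1 |
| 3 | 2.45 | 3.940 | 0.909 | 24.1 |
| 3 | 2.46 | 3.968 | 0.915 | 23.9 |
| 3 | 3.70 | 8.832 | 1.705 | 6.71 |
| 3 | 3.77 | 9.199 | 1.754 | 5.99 |
| 9 | 3.40 | 7.382 | 1.502 | 24.3 |
| 9 | 6.70 | 37.17 | 3.788 | 6.02 |

For arbitrary histories, $w_3(1.9)=31.6$ and $w_9(2.9)=31.1$ exceed $W(24)$. Likewise, $w_3(2.2)=25.2$ and $w_9(4.1)=25.0$ exceed $W(6)$.
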